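\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\typ}{typ}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pf}{\noindent\emph{Proof}: }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\title{Hyperbolic PDE Ensembles with Unordered Speeds:\\ Stabilization in Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For continuum ensembles of coupled linear hyperbolic PDEs, the available theorems give exponential stabilization. When the actuated PDEs also form an ensemble, they require strictly ordered speeds and a coupling that vanishes where speeds approach each other. We remove both hypotheses and obtain extinction in finite time. The speeds need only be measurable and bounded above and below, so they may cross or coincide. The feedback is a static integral operator, and its norm is bounded independently of the number of equations and of the gaps between speeds. The settling time is that of one round trip at the locally lowest speeds. It is optimal in the worst case over the couplings whenever the actuated ensemble has a slowest member. For the single-input plants of Alleaume and Krstic with a slowest member, we find the minimal control time of each plant and show that their controller attains it. The design replaces the backstepping kernel PDEs by a Volterra equation in the frequency domain. Explicit examples mark the limits of the results.
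\end{abstract}

\section{Introduction}

This paper strengthens the stabilization theorem of Alleaume and Krstic \cite{AK} in two ways: from exponential decay to extinction in a sharp finite time, and from one actuated PDE to an arbitrary ensemble of them.

\paragraph{Finite-time control of finitely many PDEs}
Backstepping has stabilized a pair of counter-convecting PDEs \cite{CVKB}, then $n+1$ PDEs \cite{DVK}, and then $n+m$ PDEs with $m$ inputs \cite{HDVK}. Auriol and Di Meglio \cite{AD} and Coron, Hu and Olive \cite{CHO} reduced the settling time to the sum of the longest transit times in the two directions, which is the null control time of Russell \cite{Ru}. Shorter control times are possible for particular couplings \cite{CN19,CN21,HOa}. With one input, the minimal time was characterized by Hu and Olive \cite{HOb,HOc}. The survey \cite{HOs} describes this theory.

In the multi-input backstepping designs the speeds are strictly ordered, and the kernels involve divisions by differences of speeds. Blocks of identical speeds are treated in \cite{CVK}. Crossing speeds are admitted in the exact controllability result of \cite{HOa}, provided that the equations concerned are not coupled.

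\paragraph{From finite collections to ensembles}
In \cite{AK}, a continuum of rightward PDEs coupled with one actuated leftward PDE is stabilized exponentially. Humaloja and Bekiaris-Liberis extended this to $m$ actuated PDEs \cite{HB1} and to a continuum of them \cite{HB2}. The latter is the closest earlier result. It gives exponential stability when the speeds are $C^1$, the leftward speeds $\mu(x,z)$ are strictly monotone in the label $z$, and the kernel $\psi$ that couples the leftward PDEs satisfies
\begin{equation}\label{HB}
\max_x\iint\Big(\frac{\psi(x,z,\zeta)}{\mu(x,z)-\mu(x,\zeta)}\Big)^2dz\,d\zeta<\infty .
\end{equation}
Finite-time stabilization of a continuum of finite systems is obtained in \cite{Be}, but the members of that continuum do not interact.

\paragraph{Why these hypotheses matter}
Condition \eqref{HB} already excludes the mean-field coupling $\psi\equiv1$. The ordering excludes traffic classes whose ranking by speed changes along the road. It also excludes ensembles whose speed depends continuously on two labels, such as vehicle type and driver type.

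\paragraph{Organization}
Section \ref{model} introduces the plant and Section \ref{design} the feedback. Section \ref{stab} proves finite-time stability, using a multiplier that is constructed in Section \ref{mult}. Section \ref{minimal} studies the minimality of the settling time. Section \ref{examples} gives examples, and Section \ref{concl} lists what remains open.

\paragraph{Contribution}
Theorem \ref{main} gives finite-time stabilization with no ordering or regularity of the speeds and without \eqref{HB}. To our knowledge it is new even for finitely many PDEs with crossing speeds, and so is its uniform bound on the gains. Theorems \ref{single} and \ref{worst} give matching lower bounds on the time.

Several ideas are borrowed. Prescribing the trace at the unactuated end and solving in $x$ is the method of Li and Rao \cite{LR}. Selecting an input through a coercive Toeplitz operator comes from quadratic optimal control \cite{St,WW}, and Lemma \ref{factor} is a version of the classical factorization by projection \cite{WM}. Titchmarsh's theorem was used for minimal times in \cite{HOb}, and compactness--uniqueness arguments in \cite{CN21,HOa}. The new ingredient is the frequency weight defined by \eqref{fix}, which makes the selected input both finite-time and a bounded function of the state.

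\section{Counter-Convecting Ensembles with Boundary Actuation}\label{model}

Let $Y$ and $Z$ be $\sigma$-finite measure spaces of labels, with $E_+=L^2(Y)$ and $E_-=L^2(Z)$ separable and nonzero. For $x\in[0,1]$, $y\in Y$ and $z\in Z$, the plant is
\begin{align}
u_t+\lambda(x,y)u_x&=\Theta(x)u+W(x)v,\label{pu}\\
v_t-\mu(x,z)v_x&=\Xi(x)u+\Psi(x)v,\\
u(t,0)=Qv(t,0),&\qquad v(t,1)=U(t).\label{bc}
\end{align}
Here $u(t,x)\in E_+$ and $v(t,x)\in E_-$. The couplings are real linear operators in the labels, for instance $(\Psi(x)v)(z)=\int_Z\psi(x,z,\zeta)v(\zeta)d\zeta$. In \cite{AK}, $Y=[0,1]$ and $Z$ is a point. Finite $Y$ and $Z$ give the $n+m$ systems. The plant of \cite{HB2} has $Y=Z=[0,1]$, once its reflection at $x=1$ is absorbed in the input.

\begin{assumption}\label{ass}
For some $c_0\ge1$, the speeds $\lambda,\mu$ are measurable with values in $[1/c_0,c_0]$. The operators $\Theta,W,\Xi,\Psi$ are strongly measurable in $x$, and they and $Q$ have norm at most $c_0$. The coupling $\Xi$ is an integral operator whose kernel lies in $L^2([0,1]\times Z\times Y)$, with norm $\|\Xi\|_{L^2}$.
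\end{assumption}

This assumption is in force throughout, and its last sentence is automatic when $Z$ is finite. Put $w=(u,v)$, $E=E_+\oplus E_-$, $a=1/\lambda$ and $b=1/\mu$. Then the PDEs read
\begin{equation}\label{pde}
Aw_t+Jw_x=Mw,\qquad
A=\begin{pmatrix}a&0\\0&b\end{pmatrix},\quad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
M=\begin{pmatrix}M_{++}&M_{+-}\\M_{-+}&M_{--}\end{pmatrix}
=A\begin{pmatrix}\Theta&W\\\Xi&\Psi\end{pmatrix}.
\end{equation}
We write $|\cdot|$ for norms of vectors and operators on $E$, and $\|\cdot\|$ for the norm of the state space $\HH=L^2(0,1;E)$. A solution on $[t_0,t_1]$ is an element of
\[
\mathcal Y=C([t_0,t_1];\HH)\cap C([0,1];L^2(t_0,t_1;E))
\]
that satisfies \eqref{bc}, and \eqref{pde} in the sense of distributions. The following routine facts are proved in Appendix \ref{appA}.

\begin{lemma}\label{wp}
(a) Let $F:\HH\to E_-$ be bounded, possibly zero. With $U=Fw+d$, the plant has a unique solution, which is a bounded linear function of $w(t_0)\in\HH$ and $d\in L^2(t_0,t_1;E_-)$.

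(b) If $w,\tilde w\in\mathcal Y$ and $f=Aw_t+Jw_x$, $\tilde f=A\tilde w_t+J\tilde w_x$ are square integrable, then
\begin{equation}\label{green}
\Big[\int_0^1\langle Aw,\tilde w\rangle dx\Big]_{t_0}^{t_1}
+\Big[\int_{t_0}^{t_1}\langle Jw,\tilde w\rangle dt\Big]_0^1
=\iint\big(\langle f,\tilde w\rangle+\langle w,\tilde f\rangle\big)dx\,dt .
\end{equation}
\end{lemma}

A feedback \emph{settles} by time $T$ if every closed-loop solution vanishes for $t\ge T$. The plant is \emph{null controllable} in time $T$ if every initial state can be steered to zero at time $T$ by some $L^2$ input. With $\bar a(x)=\esssup_ya(x,y)$ and $\bar b(x)=\esssup_zb(x,z)$, define
\[
T_\lambda=\int_0^1\bar a\,dx,\quad T_\mu=\int_0^1\bar b\,dx,\quad
T_\lambda^\flat=\esssup_y\int_0^1a\,dx,\quad T_\mu^\flat=\esssup_z\int_0^1b\,dx .
\]
Clearly $T^\flat_\lambda\le T_\lambda$ and $T^\flat_\mu\le T_\mu$. An ensemble \emph{has a slowest member} if equality holds for it. This is the case for a single PDE, for speeds independent of $x$, and for speeds that are monotone in the label in the same direction at every $x$. It therefore holds for the actuated PDEs in \cite{AK,HB1,HB2}.

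\section{Feedback Design}\label{design}

The design aims at the trace $h(t)=v(t,0)$. Once $h$ has vanished, the whole state vanishes a time $T_\lambda$ later. With several actuated PDEs, many inputs make $h$ vanish after time $T_\mu$. The difficulty is to select one that is generated by a bounded feedback.

Replacing $(u,v,U)$ by $e^{-\nu t}(\epsilon u,v,U)$ changes $Q$ into $\epsilon Q$, rescales $M_{+-}$ and $M_{-+}$, and subtracts $\nu A$ from $M$. It does not affect the form of a feedback, its settling time, or null controllability. Choosing $\epsilon$ and $\nu$ in terms of $c_0$, we assume, unless stated otherwise, that
\begin{equation}\label{norm}
|Q|\le\tfrac12,\qquad M+M^*\le-I .
\end{equation}
In Sections \ref{design}--\ref{mult}, the constants $c,C>0$ depend only on $c_0$. By \eqref{green} and \eqref{norm}, the solution with initial state $w_0$ satisfies
\begin{equation}\label{energy}
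\sup_t\|w(t)\|^2+\int_0^\infty\big(\|w(t)\|^2+|w(t,0)|^2+|w(t,1)|^2\big)dt\le C\Big(\|w_0\|^2+\int_0^\infty|U|^2dt\Big).
\end{equation}

We complexify all spaces and denote two-sided Laplace transforms by hats, extending functions by zero. The spaces $H^2$ and $H^2_-$ consist of the transforms, on $i\RR$, of $L^2$ functions supported in $t\ge0$ and in $t\le0$. The orthogonal projection onto $H^2$ is $\PP$. For a function $f$ on $i\RR$ with Hilbert--Schmidt (HS) values, we set $\|f\|_2^2=\frac1{2\pi}\int|f(i\omega)|_{HS}^2d\omega$.

A bounded operator function on $i\RR$ is \emph{causal} if multiplication by it maps $H^2$ into itself. Boundary values of bounded analytic functions in $\re s>0$ are causal. Causality is preserved by products, uniform limits and integration in a parameter. Operator integrals and derivatives are meant in the strong sense. We use the Paley--Wiener theorem in the following form.
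\begin{itemize}
\item[(PW)] An entire function that is square integrable on $i\RR$, and is $O(e^{T|\re s|})$ in $\re s\le0$, is the transform of a function that vanishes for $t>T$.
\end{itemize}

Let $\Phi(x,\xi,s)$ solve $\partial_x\Phi=J(M-sA)\Phi$ with $\Phi(\xi,\xi,s)=I$. It is entire in $s$, and $|\Phi^{\pm1}|\le C$ on $i\RR$. Differentiating $|\Phi e|^2$ in $x$ gives, for $\xi\le x$,
\begin{equation}\label{growth}
|\Phi|\le Ce^{T_\lambda|\re s|}\quad(\re s\le0),\qquad |\Phi|\le Ce^{T_\mu\re s}\quad(\re s\ge0).
\end{equation}
Transforming \eqref{pde} yields
\begin{equation}\label{rep}
\hat w(x)=\phi(x)\hat h+p(x),\qquad
\phi=\begin{pmatrix}\phi_+\\\phi_-\end{pmatrix}=\Phi(x,0)\begin{pmatrix}Q\\I\end{pmatrix},\qquad
p(x)=\int_0^x\Phi(x,\xi)JA(\xi)w_0(\xi)\,d\xi .
\end{equation}

\begin{lemma}\label{Glem}
For $\re s\ge0$, $\phi_-(x,s)$ is invertible. The functions $G=\phi_-^{-1}$ and $\rho=\phi_+G$ are causal, with $|G|\le2$ and $|\rho|\le1$, and
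\begin{equation}\label{Geq}
\partial_xG=G(-sb+M_{--}+M_{-+}\rho),\qquad G(0)=I .
\end{equation}
\end{lemma}

\pf For $e\in E_-$, \eqref{norm} gives
\[
\partial_x\big(|\phi_-e|^2-|\phi_+e|^2\big)=-2\re\langle(M-sA)\phi e,\phi e\rangle\ge0 .
\]
Hence $|\phi_-e|^2\ge|\phi_+e|^2+\frac34|e|^2$. Since $\phi_-$ is norm continuous in $x$ and $\phi_-(0)=I$, it is invertible by the method of continuity. The bounds and causality follow. Equation \eqref{Geq} follows from $\partial_x\phi_-=(sb-M_{--})\phi_--M_{-+}\phi_+$. \eop

Let $P=(0\;\;I):E\to E_-$, and let $h^\circ$ be the trace produced by $U=0$. The second row of \eqref{rep} at $x=1$ is $\hat U=\phi_-(1)\hat h+Pp(1)$, so $\hat h=\hat h^\circ+G(1)\hat U$. We select the input by the condition
\begin{equation}\label{orth}
\hat h\perp RH^2 ,
\end{equation}
where the multiplier $R$ is an operator function on $i\RR$ with $|R|\le C$ and the following properties.
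\begin{itemize}
\item[(R1)] $R$ and $e^{-sT_\mu}R^{-1}$ are causal.
\item[(R2)] $R^*G(1)$ is self-adjoint and $R^*G(1)\ge cI$.
\item[(R3)] $R^*P\Phi(1,0)^{-1}=P+\hat\ell$, with $\|\hat\ell\|_2\le C\|\Xi\|_{L^2}$.
\end{itemize}
Property (R2) makes \eqref{orth} solvable, (R1) gives the settling time, and (R3) makes the feedback bounded. Theorem \ref{exist} below provides such an $R$. It obeys the reality condition $R(-i\omega)=\overline{R(i\omega)}$, as do $G$ and $\Phi$, so real states lead to real inputs.

\begin{theorem}[Finite-time stabilization]\label{main}
Under Assumption \ref{ass}, there are real square-integrable kernels $k,\tilde k$ such that the feedback
\begin{equation}\label{fb}
U(t,z)=\int_0^1\!\!\int_Yk(z,\xi,y)u(t,\xi,y)\,dy\,d\xi+\int_0^1\!\!\int_Z\tilde k(z,\xi,\zeta)v(t,\xi,\zeta)\,d\zeta\,d\xi
\end{equation}
settles the plant \eqref{pu}--\eqref{bc} by the time
\[
T_*=T_\lambda+T_\mu .
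\]
Moreover, $\|w(t)\|\le C\|w_0\|$ for all $t\ge0$, and $\|k\|_{L^2}+\|\tilde k\|_{L^2}\le C\|\Xi\|_{L^2}$, where $C$ depends only on $c_0$.
\end{theorem}

In particular, the closed loop is exponentially stable at every rate.

\section{Proof of Finite-Time Stability (Theorem \ref{main})}\label{stab}

We need two lemmas. One propagates the extinction of $h$ into the domain. The other expresses the initial state through boundary signals in the past.

\begin{lemma}\label{ext}
If $U\in L^2(0,\infty;E_-)$ and $h(t)=0$ for $t>T$, then $w(t)=0$ for $t\ge T+T_\lambda$.
\end{lemma}

\pf By \eqref{rep} and \eqref{growth}, the $\HH$-valued function $\hat w$ is entire and is $O(e^{(T+T_\lambda)|\re s|})$ in $\re s\le0$. It is square integrable on $i\RR$ by \eqref{energy}. Apply (PW). \eop

\begin{lemma}\label{past}
There are $g_0,g_1\in L^2(-\infty,0;E)$, linear in $w_0$ and of norm at most $C\|w_0\|$, such that $p(1)=\Phi(1,0)\hat g_0-\hat g_1$.
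\end{lemma}

\pf By \eqref{rep} and \eqref{energy} with $U=0$, the function $p(1)$ has norm at most $C\|w_0\|$ in $L^2(i\RR;E)$.

The substitution $(t,x)\mapsto(-t,1-x)$ preserves the form of \eqref{pde}. Lemma \ref{wp}, with zero inflow, therefore gives a solution $\tilde w$ of the PDE \eqref{pde} on $[-T_\lambda,0]$ with $\tilde w(0)=w_0$. Let $\check w$ be its transform over that interval. Then
\[
J\check w_x=(M-sA)\check w-Aw_0+e^{sT_\lambda}A\tilde w(-T_\lambda),
\]
and so $\check w(1)=\Phi(1,0)\check w(0)-p(1)+e^{sT_\lambda}\tilde p(1)$, where $\tilde p$ is the function $p$ for the datum $\tilde w(-T_\lambda)$. By \eqref{growth} and (PW), $e^{sT_\lambda}\tilde p(1)\in H^2_-$. Take $\hat g_0=\check w(0)$ and $\hat g_1=\check w(1)-e^{sT_\lambda}\tilde p(1)$. \eop

\noindent\emph{Proof of Theorem \ref{main}}:

\emph{Step 1: the input.} Condition \eqref{orth} reads $\PP R^*G(1)\hat U=-\PP R^*\hat h^\circ$. By (R2), the operator on the left is coercive on $H^2$. Hence there is a unique solution $U=U[w_0]\in L^2(0,\infty;E_-)$. It is linear in $w_0$ and has norm at most $C\|w_0\|$. Let $w$ be the corresponding trajectory. By \eqref{energy}, $\|w(t)\|\le C\|w_0\|$.

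\emph{Step 2: extinction.} By (R1), $e^{-sT_\mu}H^2\subset RH^2$. So \eqref{orth} forces $h(t)=0$ for $t>T_\mu$, and Lemma \ref{ext} gives $w(t)=0$ for $t\ge T_*$.

\emph{Step 3: regularity of the input.} Define $g(t)=w(t,1)$ for $t>0$ and $g(t)=g_1(t)$ for $t<0$. The map $w_0\mapsto g$ is linear from $\HH$ to $L^2(\RR;E)$, with norm at most $C$. By \eqref{rep} and Lemma \ref{past}, $\hat g=\Phi(1,0)(\hat w(0)+\hat g_0)$. Thus (R3) gives
\[
R^*\hat h+R^*P\hat g_0=(P+\hat\ell)\hat g .
\]
The first term on the left lies in $H^2_-$ by \eqref{orth}, and the second does because $R$ is causal. Since $Pg(t)=U(t)$ for $t>0$, we obtain
\[
U(t)=-\int_\RR\ell(t-t')g(t')\,dt',\qquad t>0 .
\]
A convolution of two $L^2$ functions is continuous, so $U$ is continuous on $[0,\infty)$. Define $Fw_0=U[w_0](0)$. The operator $g\mapsto\int\ell(-t')g(t')dt'$ has HS norm $\|\hat\ell\|_2$. Hence $F:\HH\to E_-$ has HS norm at most $C\|\Xi\|_{L^2}$. It is therefore an integral operator of the form \eqref{fb}, with the stated bound.

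\emph{Step 4: the input is the feedback.} The space $RH^2$ is contained in $H^2$ and is invariant under delays. So, for $t_0>0$, the restriction of $h(t_0+\cdot)$ to $t>0$ again satisfies \eqref{orth}. By the uniqueness in Step 1, $U[w(t_0)]=U[w_0](t_0+\cdot)$. Evaluating at $0$ gives $U(t_0)=Fw(t_0)$. Thus $w$ is the closed-loop solution, which is unique by Lemma \ref{wp}.

Finally, since $T_*\le2c_0$, undoing the normalization only changes $C$. \eop

\section{Existence of the Multiplier}\label{mult}

\begin{theorem}[Multiplier]\label{exist}
Under Assumption \ref{ass} and \eqref{norm}, there is an $R$ with $|R|\le C$ that satisfies (R1)--(R3) and the reality condition.
\end{theorem}

We look for $R=\Pi G$ with a positive weight $\Pi$, so that (R2) is automatic. The choice $\Pi=I$ would give (R1), but in general not (R3). We compare $G$ with the transfer function of the leftward ensemble alone, and then build $\Pi$ progressively in $x$ by spectral factorization. Throughout this section $s=i\omega$.

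\subsection{Comparison with the leftward ensemble}

Let $G^\circ$ solve $\partial_xG^\circ=G^\circ(-sb+M_{--})$ with $G^\circ(0)=I$, and define
\[
\Gamma=(G^\circ)^{-1}P\Phi(x,0)^{-1},\qquad \Delta=(G^\circ)^{-1}G-I .
\]
The functions $G$, $G^\circ$ and their inverses are bounded by $C$.

\begin{lemma}\label{smooth}
For every $x$, $\|\Gamma(x)-P\|_2+\|\Delta(x)\|_2\le C\|\Xi\|_{L^2}$.
\end{lemma}

\pf The function $\gamma=\Gamma-P$ vanishes at $x=0$ and satisfies
\[
\partial_x\gamma=s(b\gamma+\gamma JA)-M_{--}\gamma-\gamma JM+(M_{-+}\;\;0).
\]
The first term on the right generates isometries of the HS operators. Duhamel's formula and Gronwall's lemma therefore give, for each $\omega$,
\[
|\gamma(x)|_{HS}\le|\gamma^0(x)|_{HS}+C\int_0^x|\gamma^0(\xi)|_{HS}\,d\xi ,
\]
where $\gamma^0(x)$ has the kernel
\[
\int_0^xe^{i\omega\vartheta(\xi)}M_{-+}(\xi,z,y)\,d\xi,\qquad \vartheta(\xi)=\int_\xi^x\big(b(x',z)+a(x',y)\big)dx' .
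\]
For fixed $(z,y)$, take $\vartheta$ as the variable of integration and apply Plancherel's theorem. This gives
\[
\|\gamma^0(x)\|_2^2=\int_0^x\!\!\iint\frac{|M_{-+}|^2}{a+b}\,dz\,dy\,d\xi\le C\|\Xi\|_{L^2}^2 ,
\]
which proves the bound on $\gamma$. Finally, $\Gamma\phi=(G^\circ)^{-1}$, so $\Delta=\gamma\binom{\rho}{I}$, and $|\rho|\le1$. \eop

\subsection{Spectral factorization}

\begin{lemma}\label{factor}
Let $V$ be a self-adjoint operator function on $i\RR$ with $cI\le V\le c^{-1}I$ and $\|V-I\|_2<\infty$. Then $V=O^*O$, where $O$ and $O^{-1}$ are causal and bounded by $c^{-1/2}$. The factor can be chosen so that $O=I$ when $V=I$, and so that $\|O-\tilde O\|_2\le c^{-5/2}\|V-\tilde V\|_2$ for any two such functions $V,\tilde V$.
\end{lemma}

\pf We work with HS-valued functions. By coercivity, there is a unique $X\in H^2$ with $\PP VX=-\PP(V-I)$. Then $X_-=V(I+X)-I$ lies in $H^2_-$, and
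\[
(I+X)^*V(I+X)-I=X^*+X_-+X^*X_- .
\]
The right side is the transform of a function $j\in L^2+L^\infty$ supported in $t\le0$. The left side is self-adjoint, so $j(-t)=j(t)^*$. Hence $j=0$, that is, $(I+X)^*V(I+X)=I$.

For almost every $\omega$, the operator $I+X$ is therefore injective, and it is invertible because $X$ is compact. Its inverse is $O=(I+X)^*V=I+X_-^*$. Thus $V=O^*O$ and $|O^{\pm1}|\le c^{-1/2}$. Both $O$ and $O^{-1}$ are bounded elements of $I+H^2$, so they are causal.

Subtracting the equations for $X$ and $\tilde X$ gives $\PP V(X-\tilde X)=-\PP(V-\tilde V)\tilde O^{-1}$. Hence $\|X-\tilde X\|_2\le c^{-3/2}\|V-\tilde V\|_2$. To conclude, use $O-\tilde O=O(\tilde X-X)\tilde O$. \eop

\subsection{Successive approximation}

\noindent\emph{Proof of Theorem \ref{exist}}: Put $D=-(M_{--}+M_{--}^*)$. By \eqref{norm}, $0\le D\le\kappa I$ for some $\kappa\le C$. With $B^\circ=(G^\circ)^{-1}$, the function $\Pi^\circ=B^{\circ*}B^\circ$ satisfies
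\begin{equation}\label{Pi0}
\Pi^\circ(x)=I+\int_0^xB^{\circ*}DB^\circ d\xi,\qquad\text{and hence}\qquad I\le\Pi^\circ(x)\le e^{\kappa x}I .
\end{equation}

\emph{Step 1: the weight.} Let $\mathcal K$ be the set of self-adjoint functions $\Pi(x,i\omega)$ such that $I\le\Pi\le e^{\kappa x}I$ and $\Pi-\Pi^\circ\in L^2([0,1]\times\RR;HS)$. It contains $\Pi^\circ$ and is complete for the $L^2$ distance. For $\Pi\in\mathcal K$, put $V=G^*\Pi G$. Then $cI\le V\le c^{-1}I$ and
\begin{equation}\label{V}
V-I=G^*(\Pi-\Pi^\circ)G+(I+\Delta)^*(I+\Delta)-I .
\end{equation}
So Lemma \ref{factor} applies at almost every $x$. By its Lipschitz estimate, the factor $O$ has a version that is measurable in $(x,\omega)$.

Set $B=OG^{-1}$. Then $B^*B=\Pi$ and $B-B^\circ=(O-I-\Delta)G^{-1}$. Lemmas \ref{smooth} and \ref{factor} give, at almost every $x$,
\begin{equation}\label{lip}
\|B-B^\circ\|_2\le C\big(\|\Pi-\Pi^\circ\|_2+\|\Xi\|_{L^2}\big),\qquad \|B-\tilde B\|_2\le C\|\Pi-\tilde\Pi\|_2 ,
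\end{equation}
where $\tilde B$ is associated with $\tilde\Pi\in\mathcal K$. Consider the equation
\begin{equation}\label{fix}
\Pi(x)=I+\int_0^xB^*DB\,d\xi .
\end{equation}
Since $0\le B^*DB\le\kappa\Pi\le\kappa e^{\kappa\xi}I$, its right side lies between $I$ and $e^{\kappa x}I$. By \eqref{Pi0} and \eqref{lip}, the right side maps $\mathcal K$ into itself. For large $K$ it is a contraction in the norm $(\int_0^1e^{-2Kx}\|\cdot\|_2^2dx)^{1/2}$.

Hence \eqref{fix} has a solution in $\mathcal K$, and we use \eqref{fix} to define it at every $x$. The iterates starting from $\Pi^\circ$ obey the reality condition, so the solution does too. By \eqref{lip} and Gronwall's lemma, $\|\Pi(1)-\Pi^\circ(1)\|_2\le C\|\Xi\|_{L^2}$. Then \eqref{V} gives
\begin{equation}\label{V1}
\|V(1)-I\|_2\le C\|\Xi\|_{L^2}.
\end{equation}

\emph{Step 2: causality.} Put $R(x)=\Pi(x)G(x)$. We have $BG=O$ and $B^*=\Pi B^{-1}=RO^{-1}$. Thus \eqref{Geq} and \eqref{fix} give
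\[
\partial_xR=R(-sb+N),\qquad R(0)=I,\qquad N=M_{--}+M_{-+}\rho+O^{-1}DO .
\]
The function $N(x,\cdot)$ is causal and $|N|\le C$. By Duhamel's formula,
\[
R(x)=e^{-s\int_0^xb}+\int_0^xR(\xi)N(\xi)e^{-s\int_\xi^xb}\,d\xi .
\]
The exponentials delay each label, so they are causal. The Neumann series of this equation converges uniformly and all its terms are causal. Hence $R(x)$ is causal.

The function $S=e^{-s\int_0^x\bar b}R^{-1}$ solves $\partial_xS=(-s(\bar b-b)-N)S$ with $S(0)=I$. Since $\bar b-b\ge0$, the same argument shows that $S$ is causal. So $R=R(1)$ satisfies (R1).

\emph{Step 3: the other properties.} At $x=1$ we have $R^*G=V\ge cI$, which is (R2). Also $R^*=VG^{-1}=V(I+\Delta)^{-1}(G^\circ)^{-1}$, so
\[
R^*P\Phi(1,0)^{-1}=V(I+\Delta)^{-1}\Gamma .
\]
The three factors are bounded by $C$. By \eqref{V1} and Lemma \ref{smooth}, they differ from $I$, $I$ and $P$ by at most $C\|\Xi\|_{L^2}$ in the norm $\|\cdot\|_2$. This proves (R3). \eop

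\section{Minimality of the Settling Time}\label{minimal}

For an entire function $f$ with values in a Hilbert space and with $|f(s)|\le Ce^{C|\re s|}$, put
\[
\typ f=\limsup_{\sigma\to+\infty}\sigma^{-1}\log\big(1+|f(-\sigma)|\big).
\]
The next lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{supp}
(a) For $\re s\le0$, $|f(s)|\le e^{|\re s|\typ f}\sup_{i\RR}|f|$.

(b) Let $\eta\ne0$ be a scalar $L^2$ function supported in $[t_0,t_1]$. If $f\hat\eta$ is the transform of a function that vanishes for $t>t_1$, then $\typ f\le t_1-t_0$.
\end{lemma}

\subsection{The minimal time of a single-input plant}

Let $Z$ be a point, as in \cite{AK}. By \eqref{Geq},
\[
G(1)=e^{-sT_\mu}\exp\int_0^1(M_{--}+M_{-+}\rho)\,dx ,
\]
so the input does not influence $h$ before time $T_\mu$. Consequently there is only one input for which $h$ vanishes after $T_\mu$. The backstepping controller of \cite{AK} has this property, by the form of its target system, so it coincides with \eqref{fb}.

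Define $\tau=\typ\phi(1,\cdot)\in[0,T_\lambda]$. This number is obtained from one linear ODE in $x$ and is unchanged by the normalization.

\begin{theorem}[Single input]\label{single}
Let $Z$ be a point.

(a) The feedback \eqref{fb} settles by the time $\max\{T_\lambda,T_\mu+\tau\}$.

(b) If $Y=[0,1]$ and each $\Theta(x)$ is compact, for instance if it has an $L^2$ kernel, then the plant is not null controllable in any time $T<\max\{T_\lambda^\flat,T_\mu+\tau\}$.

If, in addition, the rightward ensemble has a slowest member, the minimal control time is therefore exactly $\max\{T_\lambda,T_\mu+\tau\}$, and the feedback attains it.
\end{theorem}

\pf (a) Let $T=\max\{T_\lambda,T_\mu+\tau\}$. The trace $h$ is supported in $[0,T_\mu]$. By \eqref{rep}, \eqref{growth}, Lemma \ref{supp}(a) and (PW), $w(t,1)=0$ for $t>T$. Both traces thus vanish for $t>T$. By \eqref{green}, the energy $\mathcal E=\int\langle Aw,w\rangle dx$ then satisfies $|\dot{\mathcal E}|\le C\mathcal E$ for $t>T$. Since $\mathcal E(T_*)=0$, it vanishes for all $t\ge T$.

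(b) Suppose that the plant is null controllable in time $T$. Start from rest and apply a nonzero input on $(0,\varepsilon)$. Then steer the state to zero at time $T+\varepsilon$, and use $U=0$ afterwards. The function $\hat h=G(1)\hat U$ is nonzero, $h$ is supported in $[T_\mu,T+\varepsilon]$, and $\hat w(1)=\phi(1)\hat h$. Lemma \ref{supp}(b) gives $\tau\le T+\varepsilon-T_\mu$. Hence $T\ge T_\mu+\tau$.

Now suppose that $T<T_\lambda^\flat$. We drop the normalization, so that $M_{++}(x)$ and $M_{+-}(x)$ are compact. For some $\delta>0$, the set $Y_0=\{y:\int_0^1a\,dx>T+\delta\}$ has positive measure. Take an orthonormal sequence $(e_n)$ in $L^2(Y_0)$ and a nonzero real $\chi\in C_c^\infty(0,\delta)$, and put
\[
\tilde w_n=(\tilde u_n,0),\qquad \tilde u_n(t,x,y)=e_n(y)\,\chi\Big(\int_0^xa(\xi,y)d\xi-t\Big).
\]
Then $A\partial_t\tilde w_n+J\partial_x\tilde w_n=0$, and both traces of $\tilde w_n$ vanish for $0\le t\le T$.

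Let $w_n$ go from $\tilde w_n(0)$ to zero in time $T$. By the open mapping theorem, the inputs can be chosen bounded in $L^2$, and then the $w_n$ are bounded. Formula \eqref{green} gives
\[
-\int\chi^2=\int_0^T\!\!\int_0^1\langle w_n,M^*\tilde w_n\rangle\,dx\,dt .
\]
At each $(t,x)$, $\tilde u_n$ tends weakly to zero, so $M^*\tilde w_n\to0$ by compactness. By dominated convergence the right side tends to zero, a contradiction. \eop

\subsection{The worst case over the couplings}

\begin{theorem}[Prescribed speeds]\label{worst}
Fix any speeds as in Assumption \ref{ass}.

(a) For every $T<T_\lambda+T_\mu^\flat$, there are couplings, with $W=\Xi=\Psi=0$ and with $\Theta$ and $Q$ of rank one, for which the plant is not null controllable in time $T$.

(b) Suppose that $\Psi$ has a kernel $\psi\in L^2([0,1]\times Z\times Z)$ that vanishes almost everywhere on the set $\{\mu(x,z)=\mu(x,\zeta)\}$. Then the plant is null controllable in every time $T>T_\lambda+T_\mu^\flat$.
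\end{theorem}

By (a), $T_*$ is the least time that works for all couplings whenever the actuated ensemble has a slowest member. This is so even if open-loop inputs are allowed. For the couplings in (b) and arbitrary speeds, the worst-case open-loop threshold is exactly $T_\lambda+T_\mu^\flat$.

\medskip
\pf Write $t_z=\int_0^1b(x,z)dx$.

(a) We do not normalize. Take a positive $q\in E_+$, and a nonzero $r\ge0$ in $E_-$ supported in $\{t_z>T_\mu^\flat-\varepsilon\}$. Let $Qv=\langle v,r\rangle q$ and $M_{++}u=\langle u,q\rangle q$, and let the other blocks be zero.

Suppose that this plant is null controllable in time $T$. Start from rest, apply $U=r$ on $(0,\varepsilon)$, and then steer to zero at time $T+\varepsilon$. Let $t_0\ge T^\flat_\mu-\varepsilon$ be the essential infimum of $t_z$ on $\{r>0\}$. The signal
\[
\eta(t)=\langle h(t),r\rangle=\int_Zr(z)U(t-t_z,z)\,dz
\]
vanishes for $t<t_0$ and is positive on $(t_0,t_0+\varepsilon)$. Moreover $\hat u(1)=f(1)\hat\eta$, where $\partial_xf=-saf+\langle f,q\rangle q$ and $f(0)=q$. Lemma \ref{supp}(b) gives $T\ge\typ f(1)+T_\mu^\flat-2\varepsilon$. Since $\varepsilon$ is arbitrary, it suffices to show that $\typ f(1)\ge T_\lambda$.

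For $s=-\sigma<0$, the function $m=\langle f,q\rangle$ satisfies
\[
m(x)=K_\sigma(0,x)+\int_0^xK_\sigma(\xi,x)m(\xi)\,d\xi,\qquad K_\sigma(\xi,x)=\int_Yq^2e^{\sigma\int_\xi^xa}\,dy>0 .
\]
Let $x_j=j/n$ and $\sigma>n$. In the Neumann series, keep only the $(n-1)$-fold integral, restricted to $\xi_j\in[x_j,x_j+1/\sigma]$. This gives
\[
m(1)\ge\sigma^{1-n}e^{-nc_0}\prod_{j=0}^{n-1}K_\sigma(x_j,x_{j+1}),\qquad\text{so}\qquad
\typ f(1)\ge\sum_{j=0}^{n-1}\esssup_y\int_{x_j}^{x_{j+1}}a\,dx .
\]
As $n\to\infty$, the average of $a(\cdot,y)$ over the cell containing $x$ tends to $a(x,y)$ for almost every $(x,y)$. The essential supremum is lower semicontinuous under almost everywhere convergence. By Fatou's lemma, the lower limit of the sums is at least $T_\lambda$.

(b) By Theorem \ref{main} and Lemma \ref{ext}, it suffices to make $h$ vanish after any given time $T'\in(T_\mu^\flat,T_\mu)$. After normalization, $M_{--}=b\Psi-\nu b$. Put $G_d=\exp(-(s+\nu)\int_0^xb)$ and $\Delta_d=G^\circ G_d^{-1}-I$. Then
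\[
\Delta_d(x)=\int_0^x(I+\Delta_d)N_d\,d\xi,\qquad N_d=G_d\,b\Psi\,G_d^{-1}.
\]
The kernel of $N_d$ is $e^{-(i\omega+\nu)\varphi}b\psi$, where $\varphi(x)=\int_0^x(b(\xi,z)-b(\xi,\zeta))d\xi$. For almost every $(z,\zeta)$, $\varphi'\ne0$ almost everywhere on $\{\psi\ne0\}$. The image of the measure $|\psi|dx$ under the Lipschitz map $\varphi$ is therefore absolutely continuous. By the Riemann--Lebesgue lemma and dominated convergence, $|\int_0^xN_d\,d\xi|_{HS}\to0$ as $|\omega|\to\infty$. By Gronwall's lemma, $|\Delta_d(1)|_{HS}$ is bounded and also tends to zero.

At $x=1$, the difference $G-G_d=G^\circ\Delta+\Delta_dG_d$ is thus a uniform limit of functions of finite norm $\|\cdot\|_2$. Convolution with an $L^2(HS)$ kernel is a Hilbert--Schmidt operator on functions supported in a bounded interval. Hence
\[
\Lambda g=\PP G(1)^*\hat g,\qquad g\in L^2(T^\flat_\mu,T_\mu;E_-),
\]
is a compact perturbation of $g\mapsto\PP G_d(1)^*\hat g$. The latter is bounded below, because $t_z\le T^\flat_\mu$. So $\Lambda$ has closed range and a finite-dimensional kernel.

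Suppose that a nonzero $g\in\ker\Lambda$ is supported in $[T',T_\mu]$. Then all the translates $g(\cdot+t)$ with $0\le t\le T'-T_\mu^\flat$ lie in $\ker\Lambda$. They are linearly independent, a contradiction. Hence $\Lambda$ is bounded below on $L^2(T',T_\mu;E_-)$. By duality, the input can give $h$ arbitrary values on $(T',T_\mu)$, and we make them zero.

Finally, $e^{-sT_\mu}G(1)^{-1}$ is causal by \eqref{growth}, so $e^{-sT_\mu}H^2\subset G(1)H^2$. An additional input therefore cancels $h$ on $(T_\mu,\infty)$ without changing it earlier. Taking real parts gives a real input. \eop

\section{Explicit Examples}\label{examples}

The examples below are not normalized, and all couplings not listed are zero.

\paragraph{With crossing speeds, bounded feedback may need the full time $T_*$}
Let $Y$ be a point, $Z=\{1,2\}$, $b_1=\frac32+x$ and $b_2=\frac52-x$. Consider
\[
u_t+u_x=0,\qquad b_1\partial_tv_1-\partial_xv_1=0,\qquad b_2\partial_tv_2-\partial_xv_2=v_1,\qquad u(t,0)=v_2(t,0).
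\]
Here $T_\lambda+T_\mu^\flat=3$ and $T_*=13/4$. By Theorem \ref{worst}(b), the plant is null controllable in any time larger than $3$. We show that no bounded feedback $F$ settles by a time $T<13/4$.

Starting from rest,
\[
u(t,1)=U_2(t-3)+\int_0^1U_1\big(t-3-x(1-x)\big)dx=U_2(t-3)+(g*U_1)(t),
\]
where $g(t)=(\frac{13}4-t)^{-1/2}$ on $(3,\frac{13}4)$ and $g=0$ elsewhere. Apply $U=Fw+d$. By Lemma \ref{wp}, the Riesz theorem and time invariance, $Fw=\ell*d$ on $(0,4)$ for some matrix $\ell\in L^2(0,4)$.

Take $d=(d_\varepsilon,0)$ with $d_\varepsilon=\varepsilon^{-1}1_{(0,\varepsilon)}$. Then $u(\cdot,1)-g*d_\varepsilon$ is bounded in $L^2(0,4)$ as $\varepsilon\to0$. If $F$ settles by time $T$, then $u(t,1)=0$ for $t>T+\varepsilon$. Hence $g\in L^2(T,4)$, which forces $T\ge13/4$.

\paragraph{Theorem \ref{main} fails if $\Xi$ is merely bounded}
Let $Y=Z=(1,2)$, $a=y$, $b=z$ and $Q=I$. For $\frac34<x<\frac78$, put
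\[
(M_{-+}(x)f)(z)=8e^3f(y(x,z)),\qquad y(x,z)=\frac{(1-x)z+3}{1+x}\in(1,2).
\]
These operators are uniformly bounded. Since $(1-x)z-xy(x,z)=y(x,z)-3$, we find
\[
\phi_-(1,s)=(I-8e^{3-3s}L)e^{sb},\qquad (Lf)(z)=\int_{3/4}^{7/8}f(y(x,z))\,dx .
\]
The operator $L$ has a bounded kernel, and $L1=\frac18$. By the Fredholm alternative, $L^*g=g/8$ for some $g\ne0$. Thus $\phi_-(1,s_j)^*g=0$ at all the points $s_j=1+2\pi ij/3$, $j\in\mathbb Z$.

Suppose that a bounded feedback $F$ produces a bounded closed-loop semigroup $S(t)$. For $w_0=(0,v_0)$, formula \eqref{rep} gives
\[
\Big\langle w_0,\int_0^\infty e^{-\bar s_jt}S(t)^*F^*g\,dt\Big\rangle=\langle\hat U(s_j),g\rangle
=-\int_0^1\!\!\int_Ze^{s_j(1-x)z}z\,v_0(x,z)\overline{g(z)}\,dz\,dx .
\]
As a functional of $v_0$, the left side tends to zero in norm as $j\to\infty$, by the Riemann--Lebesgue lemma. The right side has a positive norm that does not depend on $j$. So no bounded feedback keeps all solutions bounded.

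\paragraph{Without a slowest member, backstepping need not be time-optimal}
Let $Y=\{1,2\}$, let $Z$ be a point, and let $\mu=1$. On the three thirds of $[0,1]$, let $a_1$ take the values $9,3,3$ and let $a_2$ take the values $3,3,9$. Put $Q=(0,1)^{\rm T}$, and add the source $3u_1$ to $a_2\partial_tu_2+\partial_xu_2$ on the middle third. For $t>3$,
\[
u_2(t,\tfrac23)=U(t-3)+u_1(t-1,\tfrac13).
\]
The signal $u_1(t,\frac13)$ is an arbitrary function of the initial state on $(0,3)$ and vanishes afterwards. The feedback \eqref{fb} is $U=0$, and its settling time is $7=T_\lambda$. The input $U(t)=-u_1(t+2,\frac13)$ brings the state to zero at time $6=T_\mu+\tau$. The same happens for $Y=[0,1]$ if its two halves play the roles of the two labels and the source acts through their means.

\section{Conclusions and Open Problems}\label{concl}

Two counter-convecting ensembles can be brought to rest in one round trip by a static integral feedback, whatever the order of their speeds. The time is optimal in the worst case when the actuated ensemble has a slowest member. In the single-input setting of \cite{AK} with a slowest member, the feedback is time-optimal for each individual plant.

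Two questions about optimal times remain open. If the actuated ensemble has no slowest member, the worst-case time for bounded feedback lies between $T_\lambda+T^\flat_\mu$ and $T_*$. The first example attains the upper value, but we have not determined this time for every speed profile. We also have no formula for the minimal time of an arbitrary individual plant. With several inputs this is open even for finitely many PDEs \cite{HOc}.

Other directions are speeds that approach zero, output feedback, and the numerical solution of \eqref{fix}, each iteration of which involves only coercive linear problems.

\appendices
\section{Proof of Lemma \ref{wp}}\label{appA}

(b) Mollify $w$ and $\tilde w$ in $t$. Since $A$ does not depend on $t$, the mollified functions solve the equations with mollified sources. They are smooth in $t$ and, by these equations, of class $H^1$ in $x$. Integration by parts gives \eqref{green} for them on interior time intervals, where they converge in $\mathcal Y$. Continuity in $t$ gives the endpoints.

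(a) First consider $Aw_t+Jw_x=f$ with \eqref{bc}, for given $f$ and $U$ in $L^2$. For each label, the bi-Lipschitz change of variable $x\mapsto\int_0^xb$, or $x\mapsto\int_0^xa$, produces a transport equation with unit speed. Solve it along characteristics, first for $v$ and then for $u$. Integrating over the labels and using dominated convergence, we obtain a solution in $\mathcal Y$ with
\[
\|w\|_{\mathcal Y}\le C\big(\|w(t_0)\|+\|U\|_{L^2}+\|f\|_{L^2}\big)\qquad\text{for }t_1-t_0\le1 .
\]
It is unique by (b), applied to $v$ and then to $u$. With $f=Mw$ and $U=Fw+d$, the solution map is a contraction of $C([t_0,t_1];\HH)$ when $t_1-t_0$ is smaller than a constant depending on $c_0$ and $F$. Iterating in time completes the proof. \eop

\section{Proof of Lemma \ref{supp}}\label{appB}

(a) For $\theta>\typ f$, the function $e^{\theta s}f(s)$ is of exponential type and is bounded on $i\RR$ and on the negative real axis. By the Phragm\'en--Lindel\"of principle in the two left quadrants, it is bounded in $\re s\le0$. It is then bounded there by its supremum on $i\RR$. Let $\theta$ decrease to $\typ f$.

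(b) For a unit vector $e$, the function $\langle f,e\rangle$ is the transform of a compactly supported distribution \cite[Thm.~7.3.1]{Ho}. The Titchmarsh--Lions theorem \cite[Thm.~4.3.3]{Ho} states that the convex hull of the support of a convolution of two such distributions is the sum of the convex hulls of their supports. So this distribution is supported in $t\le t_1-t_0$, and $\typ\langle f,e\rangle\le t_1-t_0$. Apply (a) to $\langle f,e\rangle$ and take the supremum over $e$. \eop

\end{document}
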